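\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\text{-}\mathrm{mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
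\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{Separating the levels of algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the homotopy category of $MU$-modules is not an algebraic triangulated category, and that the same holds for $BP\langle n\rangle$ and $E(n)$ when $n\geq 2p+11$. We then determine all logical relations between the four notions of algebraicity studied by Ishak, Roitzheim and Williamson.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
A stable homotopy theory can resemble algebra without coming from algebra. Modules over Morava $K$-theory, for instance, have the same triangulated homotopy category as dg modules over a graded field, although the two model categories are not Quillen equivalent. Ishak, Roitzheim and Williamson~\cite{IRW} compared four ways of making such a resemblance precise. They left two implications undecided, along with the status of modules over complex cobordism. In this paper we settle these questions.

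\subsection*{Four notions of algebraicity}
Following~\cite{IRW}, a stable model category $\C$
\begin{itemize}
\item is \emph{algebraic} if it is Quillen equivalent to a combinatorial model category enriched in chain complexes;
\item is \emph{triangulated algebraic} if $\Ho(\C)$ is an algebraic triangulated category, that is, the stable category of a Frobenius category;
\item has a \emph{$\mathsf D(\Z)$-action} if $\Ho(\C)$ has a closed $\mathsf D(\Z)$-module structure which restricts along $H\Z\wedge-$ to its canonical $\Ho(\Sp)$-module structure;
\item has \emph{trivial action} if $X\wedge\alpha=0$ for all objects $X$ and all $\alpha\in\pi_{>0}(\s)$.
\end{itemize}

The second property is hard to rule out, since a triangulated equivalence need not preserve mapping spectra. Schwede~\cite{Schwede} ruled it out for $p$-local spectra by means of the $p$-order, which is infinite in algebraic triangulated categories. However, by an argument he credits to Lawson, the $p$-order is also infinite for modules over any $MU$-algebra. The algebraicity of such examples is left open in~\cite[\S2]{Schwede}, and the case of $MU$ is posed in~\cite[Example 5.12]{IRW}. Our first main result answers this question.

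\begin{thm*}
Let $p$ be any prime. The following are not triangulated algebraic:
\begin{enumerate}[(i)]
\item (\ref{ex:MU}) $MU\Mod$, $MU_{(p)}\Mod$ and $BP\Mod$;
\item (\ref{ex:BPn}) $BP\langle n\rangle\Mod$ for $n\geq 2p+10$, and $E(n)\Mod$ for $n\geq 2p+11$.
\end{enumerate}
\end{thm*}

In proving Franke's algebraicity conjecture, Patchkoria and Pstr\k{a}gowski showed that $BP\langle n\rangle\Mod$ is triangulated algebraic for $n\leq 2p-5$, and $E(n)\Mod$ for $n\leq 2p-4$; see~\cite{PP} and~\cite[Example 5.11]{IRW}. Part (ii) shows that their bounds are optimal up to an additive constant independent of $p$.

The invariant we use records which chain complexes of $R_*$-modules arise from towers of exact triangles. Over a DGA, every multigraded complex over $\F_p[y_1,\dots,y_d]$ arises in this way once the $y_i$ are sent to suitable powers of given homology classes. Over $MU$, the Milnor operation $Q_1$ obstructs one particular complex, whichever powers are chosen.

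The use of a universal class to obstruct realizations goes back to Benson--Krause--Schwede~\cite{BKS} and Sagave~\cite{Sagave}. The use of Steenrod operations is in the spirit of Carlsson's work on equivariant Moore spaces~\cite{Carlsson}.

\subsection*{Relating the four notions}
For monogenic $\C$, the implications proved in~\cite{IRW} are the following.
\[
\begin{tikzcd}
\text{algebraic} \ar[r,Rightarrow] \ar[d,Rightarrow] & \mathsf D(\Z)\text{-action} \ar[r,Rightarrow] & \text{trivial action}\\
\text{triangulated algebraic}
\end{tikzcd}
\]
It is left open there whether a trivial action, or a $\mathsf D(\Z)$-action, forces $\C$ to be triangulated algebraic. Our second main result says that the diagram is complete, even if one allows several hypotheses at once.

\begin{thm*}
Among monogenic stable model categories:
\begin{enumerate}[(i)]
\item (\ref{ex:MU}) trivial action does not imply triangulated algebraic;
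\item (\ref{thm:glued}) a $\mathsf D(\Z)$-action does not imply triangulated algebraic;
\item (\ref{thm:glued}) a triangulated algebraic category with a $\mathsf D(\Z)$-action need not be algebraic;
\item (\ref{thm:seven}) all seven combinations of the four properties allowed by the diagram occur.
\end{enumerate}
\end{thm*}

A non-algebraic category with a $\mathsf D(\Z)$-action was proposed in~\cite[Example 5.15]{IRW}. We explain in Remark~\ref{rem:ku} why that category has no such action, so parts (ii) and (iii) also repair this point. Finally, Proposition~\ref{prop:hopf} shows that triviality of the action cannot be tested by letting the Hopf elements act on compact objects.

\subsection*{Conventions}
Ring spectra are associative ($\mathbb E_1$), and $R_*=\pi_*R$. \emph{Monogenic} means having a compact generator. We pass freely between a model category and its underlying $\infty$-category. We write $\D(-)$ for derived $\infty$-categories, $\mathsf D(\Z)=\Ho(\D(\Z))$, and $\Fun^L$ for colimit-preserving functors. A presentable stable $\infty$-category is \emph{$\Z$-linear} if it is a module over $\D(\Z)$. Graded modules are shifted by $M\langle t\rangle_n=M_{n-t}$. Throughout, $p$ is a prime and $q=2p-2$.

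\section{Diagrams and towers}
In this section we record a fact about diagram categories which will be used twice, and we define our invariant of triangulated categories.

\subsection{Pointwise functors}
Let $I$ be a finite poset and let $\X,\Y$ be presentable stable $\infty$-categories. Write $\X^I=\Fun(I,\X)$, and let $b_!$ be left adjoint to evaluation at $b\in I$. There is an equivalence
\[\Fun^L(\X^I,\Y^I)\simeq\Fun(I^{\mathrm{op}}\times I,\Fun^L(\X,\Y))\]
sending $F$ to its \emph{kernel} $(b,a)\mapsto \mathrm{ev}_a\circ F\circ b_!$. Put $I_{\leq}=\{(b,a):b\leq a\}\subseteq I^{\mathrm{op}}\times I$.

\begin{lemma}\label{lem:pointwise}
Suppose that $I$ has a greatest element. Applying functors pointwise defines a fully faithful functor $\Fun^L(\X,\Y)\to\Fun^L(\X^I,\Y^I)$. Its essential image consists of the functors whose kernel vanishes outside $I_\leq$ and inverts all morphisms of $I_\leq$. The same holds for $\Z$-linear functors between $\Z$-linear categories.
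\end{lemma}
\begin{proof}
Since $I_\leq$ is upward closed, left Kan extension identifies diagrams on $I_\leq$ with kernels vanishing outside $I_\leq$. Pointwise functors correspond to constant diagrams. If $t$ is the greatest element, the zig-zag $(b,a)\leq(b,t)\geq(t,t)$ contracts the nerve of $I_\leq$. Hence the constant diagram functor is fully faithful, and its image consists of the diagrams inverting all morphisms. The $\Z$-linear proof is identical.
\end{proof}

\subsection{Realizable complexes}
Let $R$ be a ring spectrum such that $R_*$ is commutative, concentrated in even degrees and $p$-torsion free. We call such an $R$ \emph{admissible}. An $R$-module is \emph{elementary} if it is a finite sum of modules $\Sigma^{qn}R/p$ with $n\in\Z$.

\begin{defi}\label{def:realizable}
A complex $C_m\to\dots\to C_0$ of graded $R_*$-modules is \emph{realizable over $R$} if there are exact triangles
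\[Y_{s-1}\to Y_s\to\Sigma^sF_s\to\Sigma Y_{s-1}\qquad(0\leq s\leq m)\]
in $\Ho(R\Mod)$, with $Y_{-1}=0$ and $F_s$ elementary, such that $C_\bullet\cong\pi_*F_\bullet$. Here the differentials of $\pi_*F_\bullet$ are induced by $\Sigma^sF_s\to\Sigma Y_{s-1}\to\Sigma^sF_{s-1}$.
\end{defi}

This notion depends only on the triangulated category of compact modules and on the object $R$. Moreover, if $R\to S$ is a map of admissible ring spectra and $C_\bullet$ is realizable over $R$, then applying $S\wedge_R-$ shows that $S_*\otimes_{R_*}C_\bullet$ is realizable over $S$.

We will test realizability on the following complexes. Let $\Gamma=\{0,\dots,\ell-1\}^d$ with the product order. Let $\cP$ be the category of finitely generated projective functors from $\Gamma$ to $\F_p$-vector spaces. Its objects are the finite sums of the functors $P_b$, where $P_b(a)=\F_p$ if $b\leq a$ and $P_b(a)=0$ otherwise.

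Given homogeneous elements $y=(y_1,\dots,y_d)$ of $R_*$ with degrees divisible by $q$, define an additive functor $G_y$ on $\cP$ by
\[G_y(P_b)=(R_*/p)\langle|y^b|\rangle,\qquad y^b=y_1^{b_1}\cdots y_d^{b_d}.\]
For $b\leq b'$, it sends the inclusion $P_{b'}\to P_b$ to multiplication by $y^{b'-b}$.

\section{Realizability in algebraic triangulated categories}
In this section we show that algebraicity makes all the complexes $G_y(P_\bullet)$ realizable, provided that the $y_i$ are suitable powers. The device of taking $p$th powers to remove obstructions is familiar from the work of Hopkins and Smith on self-maps~\cite{HS}.

\begin{lemma}\label{lem:powers}
Let $\mathcal B$ be a DGA over $\F_p$ whose homology is commutative and concentrated in even degrees, and let $x_1,\dots,x_d\in H_*\mathcal B$ be homogeneous. There are integers $e_i\geq1$ and a dg module $T$ over $\mathcal B\otimes\F_p[y_1,\dots,y_d]$, where $|y_i|=e_i|x_i|$, such that $T\simeq\mathcal B$ as a $\mathcal B$-module and $y_i$ acts on $H_*T$ as $x_i^{e_i}$.
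\end{lemma}
\begin{proof}
Suppose that $T$ has been constructed over $\mathcal B_r=\mathcal B\otimes\F_p[y_1,\dots,y_r]$, starting from $T=\mathcal B$ for $r=0$. The length filtration of the bar complex gives a multiplicative spectral sequence
\[E_2^s=\Ext^s_{H_*\mathcal B_r}(H_*T,H_*T)\Longrightarrow[T,T]^{\mathcal B_r}_*,\]
with the Yoneda product on $E_2$. The module $H_*T$ is the quotient of $H_*\mathcal B_r$ by the regular sequence $(y_i-x_i^{e_i})_{i\leq r}$. Thus $E_2^s=0$ for $s>r$, and the spectral sequence converges after finitely many pages.

Multiplication by $x_{r+1}$ is a central element of even degree in $E_2$. If $z$ is such an element on some page, then $d(z^p)=pz^{p-1}dz=0$, and $z^p$ is central on the next page. Hence some power $x_{r+1}^{e_{r+1}}$ is induced by an endomorphism of $T$ in the derived category of $\mathcal B_r$. Replace $T$ by a cofibrant module, represent this endomorphism by a chain map, and let $y_{r+1}$ act by that map.
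\end{proof}

\begin{prop}\label{prop:algebraic}
Let $R$ be admissible, and suppose that the triangulated category of compact $R$-modules is algebraic. Let $x_1,\dots,x_d\in R_*$ be homogeneous with degrees divisible by $q$. Then there are powers $y_i=x_i^{e_i}$, $e_i\geq1$, such that $G_y(P_\bullet)$ is realizable over $R$ for every complex $P_m\to\dots\to P_0$ in $\cP$.
\end{prop}
\begin{proof}
By Keller's theorem~\cite[Theorem 3.8]{Keller}, the category of compact $R$-modules is triangulated equivalent to the perfect derived category of a DGA $\A$, with $R$ corresponding to $\A$. We may take $\A$ degreewise torsion free. Then $\A/p$ is a cone of $p$ on $\A$, and it is a DGA over $\F_p$ with homology $R_*/p$.

Apply Lemma~\ref{lem:powers} to $\A/p$. The $y_i$ commute strictly on $T$ and $pT=0$. So $P_b\mapsto\Sigma^{|y^b|}T$ defines an additive functor from $\cP$ to dg $\A$-modules and chain maps. Its values are elementary and its homology is $G_y$. Apply this functor to $P_\bullet$, and let $Y_s$ be the total complex of the terms in degrees at most $s$. These objects give the triangles of Definition~\ref{def:realizable}.
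\end{proof}

\section{Detecting non-algebraicity via $Q_1$}
In this section we construct a complex which is not realizable. We begin with a local system on a finite CW complex, turn it into a diagram on $\Gamma$, and then evaluate an obstruction on that diagram. From now on $d=2p+10$.

\subsection{A local system}
The element $\alpha_1\in\pi_{2p+1}(S^4)$ has order $p$ and is detected by $P^1$. For $p=2$, read $\eta$ and $\mathrm{Sq}^2$. Extend $\alpha_1$ to a map $f\colon S^{2p+1}\cup_pe^{2p+2}\to S^4$, and let
\[K=S^4\cup e^{2p+2}\cup e^{2p+3}\]
be the mapping cone of $f$. Then $H^*(K)=H^*(K;\F_p)$ is concentrated in degrees $0$, $4$, $2p+2$ and $2p+3$. A generator $u\in H^4(K)$ is the reduction of an integral class $\tilde u$, and $Q_1u=\pm\beta P^1u\neq0$.

Define $L\in\Fun(K,\D(\F_p))$ by the cofibre sequence
\[\Sigma^3\underline{\F}_p\xrightarrow{i}L\to\underline{\F}_p\xrightarrow{u}\Sigma^4\underline{\F}_p,\]
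where underlining denotes constant local systems.

\begin{lemma}\label{lem:local}
Let $\Sigma^{2p-1}H\F_p\to B\to H\F_p$ be a cofibre sequence of $H\Z$-$H\F_p$-bimodule spectra. Suppose that it has an $H\Z$-linear section $s$ and an $H\F_p$-linear retraction $r$ such that $rs$ is a non-zero multiple of $Q_1$. Then $B\wedge_{H\F_p}L\to L$ has no section in $\Fun(K,\D(\Z))$.
\end{lemma}
\begin{proof}
We use the exact sequences
\[H^{n-1}(K)\xrightarrow{u}H^{n+3}(K)\xrightarrow{i_*}H^n(K;L)\to H^n(K)\xrightarrow{u}H^{n+4}(K).\]
We have $H^{2p-1}(K)=0$. Also $H^{2p-4}(K)=0$ unless $p=2$, in which case multiplication by $u$ is injective on this group. Taking $n=1$, $2p$ and $2p-4$ gives
\[i_*u=0,\qquad i_*Q_1u\neq0,\qquad H^{2p-4}(K;L)=0.\]

Suppose that $\sigma$ is a section, and let $\iota\colon\underline\Z\to\underline{\F}_p$ be reduction. The two $H\Z$-linear maps
\[\sigma\circ i\circ\iota,\quad(B\wedge i)\circ s\circ\iota\colon\ \Sigma^3\underline\Z\to B\wedge_{H\F_p}L\]
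agree after projection to $L$. Their difference therefore comes from $[\Sigma^3\underline\Z,\Sigma^{2p-1}L]=H^{2p-4}(K;L)=0$, so they are homotopic.

Compose both maps with $r\wedge L$, which is a map of local systems of spectra, and evaluate on the class $\tilde u$. The first gives zero because $i_*u=0$. The second gives $i_*(rs(u))\neq0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:poset}
There is a finite subposet $I\subseteq\Z^d$ such that $K$ is a homotopy retract of $|I|$.
\end{lemma}
\begin{proof}
The map $z\mapsto((1-|z|)z,z^p)$ on the unit disc embeds $S^1\cup_pe^2$ in $\R^4$. Suspending $2p$ times embeds the source of $f$ in $\R^{2p+4}$. Regard $S^4$ as the unit sphere in $\R^5$. Then $(x,t)\mapsto(t(1-t)x,\,tf(x))$, together with the inclusion of $0\times S^4$, embeds $K$ in $\R^{2p+9}$.

Identify $\R^{2p+9}$ with the hyperplane $H=\{t\in\R^d:\sum t_j=0\}$. The finite complex $K$ is a retract of an open neighbourhood in $H$ by~\cite[Theorem A.7, Corollary A.10]{Hatcher}. For $a\in\Z^d$ put
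\[\Delta(a)=\{t\in H:t_j<a_j\text{ for all }j\}.\]
This is an open simplex if $\sum a_j>0$ and is empty otherwise. We have $\Delta(a)\cap\Delta(b)=\Delta(\min(a,b))$.

A point $t$ lies in $\Delta(a)$ for $a_j=\lfloor t_j\rfloor+1$. These simplices have uniformly bounded diameter, since $\sum a_j\leq d$. After rescaling the embedding, we can therefore cover $K$ by finitely many $\Delta(a)$ lying in the given neighbourhood. Close this family under non-empty intersections, let $I$ be its index set, and let $O$ be its union. Then $K$ is a retract of $O$.

For each $t\in O$, the poset $\{a\in I:t\in\Delta(a)\}$ has a least element. Hence $O\simeq\operatorname{hocolim}_I\Delta(a)\simeq|I|$ by~\cite[Theorem A.3.1]{HA}.
\end{proof}

\begin{defi}\label{def:test}
Translate $I$ and choose $\ell$ so that $I\subseteq\Gamma$. Pull $L$ back along $I\to|I|\to K$, and let $X\in\D(\F_p)^\Gamma$ be the left Kan extension of the result. The homology of $X$ is finite dimensional and lies in non-negative degrees. Representations of $\Gamma$ have finite global dimension, so $X$ is represented by a complex $P_m\to\dots\to P_0$ in $\cP$. We call $P_\bullet$ the \emph{test complex}.
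\end{defi}

\subsection{The first obstruction}
Let $S$ be an admissible ring spectrum with $S_*$ concentrated in degrees divisible by $q$. We describe the first obstruction of Goerss--Hopkins theory (compare~\cite{PV,PP}) in a form which applies to complexes.

For a filtered spectrum $\cdots\to Y^{n+1}\to Y^n\to\cdots$, put $Y(1)^n=Y^{n+1}$. Let $Y/\tau$ be the cofibre of the structure map $\tau\colon Y(1)\to Y$. The functor $Y\mapsto Y/\tau$ is given by tensoring with a commutative algebra~\cite[\S3]{Rot}. Let $\widetilde S$ be the filtered ring spectrum with $\widetilde S^n=\tau_{\geq qn}S$, and let $\overline S=\widetilde S/\tau$.

The $\overline S$-modules $\Sigma^{qn}\overline S(-n)$ are compact generators. The mapping spectra between them are discrete, and are given by the groups $S_{qn}$. Morita theory thus identifies $\overline S$-modules with the derived $\infty$-category $\D(S_*)$ of graded $S_*$-modules concentrated in degrees divisible by $q$. The part of $M$ in internal degree $qn$ has underlying spectrum $\Sigma^{-qn}M^n$.

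For $M\in\D(S_*)$, the counit $\epsilon$ defines a natural cofibre sequence
\begin{equation}\label{eq:theta}
N(M)\to\overline S\otimes_{\widetilde S}M\xrightarrow{\epsilon}M\xrightarrow{\theta_M}\Sigma N(M)
\end{equation}
of colimit-preserving functors. As an $\widetilde S$-module the second term is $M/\tau$, and $M\to M/\tau$ is a section of $\epsilon$. So the connecting map $\partial\colon M/\tau\to\Sigma M(1)$ restricts to a natural equivalence $N(M)\simeq\Sigma M(1)$ of $\widetilde S$-modules. In particular, for $M$ in the heart of $\D(S_*)$, taking homotopy groups gives a natural identification
\begin{equation}\label{eq:N}
\Sigma N(M)\simeq\Sigma^{2p}M\langle-q\rangle.
\end{equation}
If $M=Y/\tau$ for an $\widetilde S$-module $Y$, then applying $\overline S\otimes_{\widetilde S}-$ to $Y\to Y/\tau$ gives an $\overline S$-linear section of $\epsilon$. In that case $\theta_M=0$.

\begin{lemma}\label{lem:vanish}
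If $C_\bullet$ is realizable over $S$, then $\theta_{C_\bullet}=0$.
\end{lemma}
\begin{proof}
Take triangles as in Definition~\ref{def:realizable}. For elementary $F$, let $\widetilde F$ be the $\widetilde S$-module $\tau_{\geq q\bullet}F$. It is a sum of modules $\Sigma^{qn}(\widetilde S/p)(-n)$. Its colimit is $F$, and $\widetilde F/\tau$ is the object $\pi_*F$ of the heart.

For elementary $F$ and $F'$, the cofibre of $\map(\widetilde F,\widetilde F')\to\map(F,F')$ has homotopy only in negative degrees. Indeed, for $F=\Sigma^{qn}S/p$ it is the fibre of $p$ on $\tau_{<0}\Sigma^{-qn}F'$.

Suppose that $Y_{s-1}$ is the colimit of an $\widetilde S$-module $\widetilde Y_{s-1}$ built by extensions from the $\Sigma^j\widetilde F_j$ with $j\leq s-1$. Then the cofibre of
\[\map(\widetilde F_s,\widetilde Y_{s-1})\to\map(F_s,Y_{s-1})\]
has homotopy only in degrees less than $s-1$. The attaching map $\Sigma^{s-1}F_s\to Y_{s-1}$ therefore lifts, and we let $\widetilde Y_s$ be the cofibre of a lift.

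By induction we obtain $\widetilde Y_m$. The object $\widetilde Y_m/\tau$ has a finite filtration with quotients $\Sigma^sC_s$, whose connecting maps are the differentials of $C_\bullet$. Since objects of the heart have no negative $\Ext$ groups between them, it is equivalent to $C_\bullet$ in $\D(S_*)$. Hence $\theta_{C_\bullet}=0$.
\end{proof}

As $BP$ has only even cells, the unit of $S_{(p)}$ extends to a map of spectra $BP\to S_{(p)}$. Fix such a map, and write $v_1\in S_q/p$ for the image of $v_1$. The first $k$-invariant of $BP/p$ is $Q_1$ up to a unit. By naturality, the first $k$-invariant
\[\kappa\colon H(S_0/p)\to\Sigma^{2p-1}H(S_q/p)\]
of $\tau_{\geq0}(S/p)$ restricts along $\F_p\to S_0/p$ to $v_1Q_1$, up to a unit of $\F_p$.

\begin{prop}\label{prop:obstructed}
Let $p,y_1,\dots,y_d$ be a regular sequence of homogeneous elements of $S_*$ such that $v_1\neq0$ in $S_*/(p,y_1,\dots,y_d)$. If $P_\bullet$ is the test complex, then $G_y(P_\bullet)$ is not realizable over $S$.
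\end{prop}
\begin{proof}
\emph{Step 1: a linear functional.} Put $\Lambda=\F_p[y_1,\dots,y_d]/(y_1^\ell,\dots,y_d^\ell)$. By regularity, the higher $\mathrm{Tor}$ groups of $S_*/p$ and $\F_p$ over $\F_p[y]$ vanish. So tensoring with $S_*/p$ over $\F_p[y]$ is exact on finitely generated $\Lambda$-modules.

Applying this to the inclusion of the socle $\F_p\to\Lambda$ shows that $v_1(y_1\cdots y_d)^{\ell-1}\neq0$ in $S_*/(p,y_1^\ell,\dots,y_d^\ell)$. Thus $v_1$ generates a free $\Lambda$-submodule of this quotient. The submodule splits off because $\Lambda$ is self-injective. We obtain an $\F_p[y]$-linear map
\[\lambda\colon S_*/p\to\Lambda,\qquad\lambda(v_1)=1.\]

\emph{Step 2: passing to diagrams.} Colimit-preserving functors from $\D(\F_p)^\Gamma$ to a presentable stable $\infty$-category are equivalent to additive functors on $\cP$. In particular $G_y$ extends to $G\colon\D(\F_p)^\Gamma\to\D(S_*)$, and $GX\simeq G_y(P_\bullet)$. Define
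\[U\colon\D(S_*)\to\D(\Z)^\Gamma,\qquad U(M)(a)=M_{|y^a|},\]
with structure maps given by multiplication by monomials.

For $P\in\cP$ there are maps of diagrams of abelian groups
\[P\to UGP,\qquad U(GP\langle-q\rangle)\to P.\]
For $P=P_b$ and $a\geq b$, the first sends $1$ to $y^{a-b}$, and the second sends $z$ to the coefficient of $y^{a-b}$ in $\lambda(z)$. Both are zero if $a\not\geq b$. They are natural in $a$ and in $b$ because $\lambda$ is $\F_p[y]$-linear.

Using~\eqref{eq:N} and extending from $\cP$, we obtain a natural transformation
\[\theta'_V\colon V\to UGV\xrightarrow{U\theta}\Sigma UNGV\to\Sigma^{2p}V\]
of colimit-preserving functors $\D(\F_p)^\Gamma\to\D(\Z)^\Gamma$. Its source and target are pointwise functors. By Lemma~\ref{lem:pointwise}, $\theta'$ is therefore induced pointwise by a single map of $H\Z$-$H\F_p$-bimodules
\[\theta_0\colon H\F_p\to\Sigma^{2p}H\F_p.\]
Let $B$ be the fibre of $\theta_0$.

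\emph{Step 3: identifying $B$.} We can compute $\theta_0$ on the kernels at $(b,a)=(0,0)$. Take $M=S_*/p=Y/\tau$, where $Y=\widetilde S/p$. In internal degree zero, \eqref{eq:theta} gives a cofibre sequence of $H\Z$-$H\F_p$-bimodules
\[\Sigma^{2p-1}H(S_q/p)\to(M/\tau)^0\to H(S_0/p).\]
Here $H\Z$ acts through $U$, and $H\F_p$ acts through its action on $M$. The sequence defining $B$ is obtained from this one by pulling back along $\F_p\to S_0/p$ and pushing out along the constant coefficient $\lambda_0\colon S_q/p\to\F_p$ of $\lambda$.

The retraction $\partial$ is natural in $M$, so it is $H\F_p$-linear. The section induced by $Y\to Y/\tau$ is $\overline S$-linear, so it is $H\Z$-linear. By naturality of $\partial$, their composite is the filtration zero part of
\[Y/\tau\xrightarrow{\partial}\Sigma Y(1)\to\Sigma(Y/\tau)(1),\]
which is the $k$-invariant $\kappa$. They induce a retraction $r$ and a section $s$ for $B$ such that $rs=\lambda_0(v_1)Q_1=Q_1$ up to a unit. Thus Lemma~\ref{lem:local} applies to $B$.

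\emph{Step 4: conclusion.} If $G_y(P_\bullet)$ is realizable, then $\theta_{GX}=0$ by Lemma~\ref{lem:vanish}. Hence $\theta'_X=0$, and $B\wedge_{H\F_p}X\to X$ has a section in $\D(\Z)^\Gamma$. Restrict this section to $I$, where $X$ is the pullback of $L$.

The functor $\Fun(|I|,\D(\Z))\to\D(\Z)^I$ is fully faithful, so we obtain a section over $|I|$. Restricting along $K\to|I|$ gives a section of $B\wedge_{H\F_p}L\to L$, contrary to Lemma~\ref{lem:local}.
\end{proof}

\subsection{A criterion}
We can now compare the algebraic and the topological sides.

\begin{thm}\label{thm:criterion}
Let $R\to S$ be a map of admissible ring spectra, with $S_*$ concentrated in degrees divisible by $2p-2$. Let $d=2p+10$. Suppose that there are homogeneous $x_1,\dots,x_d\in R_*$ such that $p,x_1,\dots,x_d$ is a regular sequence on $S_*$ and $v_1\neq0$ in $S_*/(p,x_1,\dots,x_d)$. Then the triangulated category of compact $R$-modules is not algebraic. In particular, $R\Mod$ is not triangulated algebraic.
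\end{thm}
\begin{proof}
The $x_i$ have non-zero images in $S_*$, so their degrees are divisible by $q$. Let $P_\bullet$ be the test complex. If the compact $R$-modules formed an algebraic triangulated category, Proposition~\ref{prop:algebraic} would give powers $y_i$ of the $x_i$ for which $G_y(P_\bullet)$ is realizable over $R$. Its base change would then be realizable over $S$.

The sequence $p,y_1,\dots,y_d$ is again regular on $S_*$, and $v_1$ is non-zero in the quotient. This contradicts Proposition~\ref{prop:obstructed}. The last claim holds because full triangulated subcategories of algebraic triangulated categories are algebraic.
\end{proof}

\section{Constructing $\mathsf D(\Z)$-actions by gluing}
In this section we glue two $\Z$-linear categories along a functor which is $\Z$-linear only up to a finite level of coherence. This is enough to give an action on the homotopy category. Rizzardo and Van den Bergh~\cite{RV} used gluing along a partially coherent functor for a different purpose, namely to build a triangulated category with no enhancement.

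\subsection{Partially linear functors}
Let $\X$ and $\Y$ be $\Z$-linear. By the bar resolution of $\X$, the $\infty$-category of $\Z$-linear colimit-preserving functors $\X\to\Y$ is the totalization of
\[\mathcal F^\bullet=\Fun^L(\X\otimes\D(\Z)^{\otimes\bullet},\Y).\]
Write $\Tot_3$ for the limit over $\Delta_{\leq3}$. For $F\in\Fun^L(\X,\Y)$, let $\Gl(F)$ be the $\infty$-category of triples $(V,W,g)$ with $V\in\X$, $W\in\Y$ and $g\colon FV\to W$. It is presentable and stable, and its colimits are formed componentwise.

\begin{lemma}\label{lem:action}
If $F$ lifts to $\Tot_3\mathcal F^\bullet$, then $\Gl(F)$ has a $\mathsf D(\Z)$-action.
\end{lemma}
\begin{proof}
We rectify, so that $\D(\Z)$ is a strict monoid in quasi-categories acting strictly on $\X$ and $\Y$. We write the actions by juxtaposition. A lift of $F$ consists of an $n$-simplex of equivalences in $\mathcal F^n$ for each $n\leq3$, compatible with cofaces and codegeneracies. Explicitly, we are given the following, naturally in all variables:
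\begin{itemize}
\item an equivalence $\varphi\colon F(VM)\to F(V)M$;
\item a homotopy $\gamma$ between $\varphi_{V,MM'}$ and $(\varphi_{V,M}M')\circ\varphi_{VM,M'}$;
\item a $3$-simplex whose faces are the four instances of $\gamma$ for $V,M,M',M''$.
\end{itemize}
These simplices are degenerate when one of the variables in $\D(\Z)$ is the unit.

For $Z=(V,W,g)$ put $Z\otimes M=(VM,WM,gM\circ\varphi)$. The objects $(Z\otimes M)\otimes M'$ and $Z\otimes MM'$ have the same components, and $\gamma$ gives a homotopy between their structure maps. This defines the associator.

With three factors, the structure maps of the various bracketings are the composites of $gMM'M''$ with the four edge paths from the first to the last vertex of the $3$-simplex. The associators between them are given by its faces. The $3$-simplex therefore provides a homotopy between the two sides of the pentagon. The degeneracy conditions give the unit axioms.

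The action preserves colimits in each variable, so it is exact and has right adjoints in each variable. Thus $\Ho(\Gl(F))$ is a closed $\mathsf D(\Z)$-module.

It remains to compare $Z\otimes(H\Z\wedge-)$ with the canonical action of $\Sp$. Colimit-preserving functors out of $\Sp$, and their natural transformations, are determined by evaluation at $\s$~\cite[Corollary 1.4.4.6]{HA}. So the unit constraint extends to an equivalence between the two actions, naturally in $Z$. Compatibility with the associators can likewise be checked at $(\s,\s)$, where it is a unit axiom.
\end{proof}

\subsection{The construction}
Let $\E^\bullet$ be the cosimplicial $\infty$-category above for $\X=\Y=\D(\F_p)$. Then $\Tot\,\E^\bullet$ consists of modules over $\F_p\otimes^L_\Z\F_p$, while $\E^0$ consists of $H\F_p$-bimodule spectra. On graded endomorphisms of the identity functor, $\Tot\,\E^\bullet\to\E^0$ induces the comparison map
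\[\mathrm{HH}^*_\Z(\F_p)=\F_p[e]\longrightarrow\mathrm{THH}^*(\F_p),\qquad|e|=2.\]
Its target is the divided power algebra on the image of $e$; see~\cite{FLS,DS}. Dugger and Shipley~\cite{DS} used this map to construct topologically equivalent DGAs. We need that $\F_p[e]$ is a domain, and that $e^{p-1}\neq0$ and $e^p=0$ in $\E^0$.

\begin{lemma}\label{lem:nilpotent}
We have $e^{4p}=0$ in $\Tot_3\E^\bullet$.
\end{lemma}
\begin{proof}
The endomorphism ring spectrum of the identity in $\Tot_3\E^\bullet$ is the limit of a punctured $4$-cube of ring spectra~\cite[Lemma 1.2.4.17]{HA}, and $e^p$ vanishes at every vertex. We claim that if a homotopy class $z$ in the limit of a punctured $m$-cube of ring spectra vanishes at every vertex, then $z^m=0$.

This is clear for $m=1$. In general, write the limit as $E'\times_{E''}E$, where $E$ is a vertex and $E'$ is the limit of a punctured $(m-1)$-cube. By induction $z^{m-1}$ vanishes in $E'$, so it lifts to the fibre of $E\to E''$. This fibre is an $E$-module, so $z$ annihilates it.
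\end{proof}

Let $J$ be the poset obtained from $0<1<\dots<8$ by adding an element $*$ with $0<*<8$. A $J$-diagram which vanishes at $*$ is a string of eight maps together with a null-homotopy of their composite. Since $8(p-1)\geq4p$, Lemma~\ref{lem:nilpotent} extends the string
\[\id\xrightarrow{e^{p-1}}\Sigma^q\id\xrightarrow{e^{p-1}}\cdots\xrightarrow{e^{p-1}}\Sigma^{8q}\id\]
to a diagram $\Phi\colon J\to\Tot_3\E^\bullet$ with $\Phi(*)=0$. Let $F\colon\D(\F_p)\to\D(\F_p)^J$ be the underlying functor, and put $\G_p=\Gl(F)$.

For a finite poset $I$, the category $\G_p^I$ is obtained by gluing along $F$ applied pointwise. It has a $\mathsf D(\Z)$-action by Lemma~\ref{lem:action}. It is compactly generated by the objects
\[Z_{a,\infty}=a_!(\F_p,F(\F_p),\id),\qquad Z_{a,j}=a_!(0,j_!\F_p,0)\qquad(a\in I,\ j\in J).\]
We regard $\G_p^I$ as the monogenic stable model category of modules over the endomorphism ring spectrum of their sum.

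The objects $Z_{a,\infty}$ generate a localizing subcategory $\mathcal L_\infty\simeq\D(\F_p)^I$. For $1\leq i\leq8$, let $\mathcal L_i$ be the localizing subcategory generated by all $Z_{a,i-1}$ and $Z_{a,i}$, and let $\rho_i$ be right adjoint to its inclusion. Then $\mathcal L_i$ is the category of arrows in $\D(\F_p)^I$. For $V\in\mathcal L_\infty$ we have
\begin{equation}\label{eq:rho}
\rho_iV=\bigl(\Sigma^{(i-1)q}V\xrightarrow{e^{p-1}}\Sigma^{iq}V\bigr).
\end{equation}
A \emph{splitting} of an object of $\mathcal L_i$ is a decomposition $W'\oplus W''$ with $[Z_{a,i},W']_*=0$ and $[Z_{a,i-1},W'']_*=0$ for all $a$. An arrow has a splitting exactly when it is null. All of these notions can be transported along a triangulated equivalence.

\begin{lemma}\label{lem:split}
Suppose that $I$ has a greatest element. Let $\N$ be $\Z$-linear, with a triangulated equivalence $\Ho(\G_p^I)\simeq\Ho(\N)$. Then for some $i$ the functor of $\infty$-categories $\rho_i\colon\mathcal L_\infty\to\mathcal L_i$, formed in $\N$, has a natural splitting.
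\end{lemma}
\begin{proof}
We work in $\N$. Let $\mathcal L$ be the localizing subcategory generated by the $Z_{a,j}$ with $j\in J$. The endomorphism DGAs of the generators of $\mathcal L_\infty$ and of $\mathcal L$ have homology concentrated in degree zero. They are therefore quasi-isomorphic to the incidence algebras of $I$ and $I\times J$ over $\F_p$. This gives $\Z$-linear equivalences
\[\mathcal L_\infty\simeq\D(\F_p)^I,\qquad\mathcal L\simeq\D(\F_p)^{I\times J}\]
which match the generators and the homotopy classes of maps between them.

The right adjoint $\N\to\mathcal L$ preserves colimits, since $\mathcal L$ is generated by compact objects of $\N$. It is then $\Z$-linear, since $\D(\Z)$ is generated by its unit. Let $F'$ be its restriction to $\mathcal L_\infty$.

The kernel of $F'$ has homotopy groups $[Z_{a,j},Z_{b,\infty}]_*$. These groups and their transition maps are the same as in $\G_p^I$. By Lemma~\ref{lem:pointwise}, $F'$ is therefore induced pointwise by a diagram $\Phi'\colon J\to\Tot\,\E^\bullet$.

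Now $\Phi'(*)=0$. The only non-zero homotopy group of $\Phi'(i)$ is $\F_p$ in degree $iq$, so $\Phi'(i)\simeq\Sigma^{iq}\id$. The eight maps $\Phi'(i-1)\to\Phi'(i)$ are thus elements of the domain $\F_p[e]$ whose product is zero. One of them is null, and this gives the natural splitting.
\end{proof}

\subsection{Failure of algebraicity}
To obtain a contradiction in the homotopy category, we need a single object on which $e$ is non-zero. The Fano plane provides one.

\begin{lemma}\label{lem:fano}
Let $p=2$, let $I$ be the poset of non-zero subspaces of $\F_2^3$, and let $V\in\D(\F_2)^I$ be the tautological diagram. Then $e\colon V\to\Sigma^2V$ is non-zero.
\end{lemma}
\begin{proof}
The map $e$ is the connecting map of $\Sigma V\to\F_2\otimes^L_\Z V\to V$. If it vanishes, then the first map has a retraction. This retraction is adjoint to a map $V\to\Sigma V$ in $\D(\Z)^I$ which is the Bockstein at each vertex. The corresponding extension of $V$ by $V$ is a lift of $V$ to a diagram of free $\Z/4$-modules. Its structure maps are injective modulo $2$, and hence split injective.

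Choose coordinates on the rank three module so that the lifts of the three axes and of the diagonal are spanned by the standard basis vectors and $(1,1,1)$. The incidences force the other three lines to be spanned by $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. These vectors must lie in a summand of rank two. But their determinant is $2\neq0$ in $\Z/4$.
\end{proof}

\begin{thm}\label{thm:glued}\leavevmode
\begin{enumerate}[(i)]
\item For $I$ as in Lemma~\ref{lem:fano}, the category $\G_2^I$ has a $\mathsf D(\Z)$-action and is not triangulated algebraic.
\item For $p\geq11$, the category $\G_p$ has a $\mathsf D(\Z)$-action and is triangulated algebraic, but is not algebraic.
\end{enumerate}
\end{thm}
\begin{proof}
The actions were constructed above.

For (i), suppose that $\G_2^I$ is triangulated algebraic. By~\cite[Theorem 3.8]{Keller}, its homotopy category is triangulated equivalent to the derived category of a DGA, so Lemma~\ref{lem:split} applies. Transporting back, we find an $i$ such that $\rho_iV$ has a splitting for each $V\in\mathcal L_\infty$. By~\eqref{eq:rho}, $e$ then vanishes on every object of $\D(\F_2)^I$. This contradicts Lemma~\ref{lem:fano}.

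For (ii), suppose that $\G_p$ is algebraic. Then it is Quillen equivalent to modules over a DGA~\cite[Theorem 3.13]{IRW}, so it is itself $\Z$-linear. Apply Lemma~\ref{lem:split} with $I$ a point and $\N=\G_p$. The natural splitting of~\eqref{eq:rho} makes $e^{p-1}$ null in $\E^0$, which is false.

Finally, let $R$ be the endomorphism ring spectrum of the sum of the eleven generators of $\G_p$. Then $R_*$ is concentrated in degrees divisible by $q$. It is a triangular matrix algebra with eleven diagonal entries equal to $\F_p$, so its graded global dimension $g$ is at most $10$.

Patchkoria and Pstr\k{a}gowski prove that if $R_*$ is concentrated in degrees divisible by $q$ and has graded global dimension $g<q$, then $R$-modules and dg $R_*$-modules have equivalent homotopy $(q-g)$-categories~\cite[Example 1.2]{PP}. Here $q-g\geq10$, and the homotopy $2$-category already determines the triangulation~\cite[Theorem B.6]{Pst}. Hence $\G_p$ is triangulated algebraic.
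\end{proof}

\section{Examples and applications}
In this section we apply Theorem~\ref{thm:criterion} in chromatic homotopy theory, revisit two further points from~\cite{IRW}, and collect the results.

\subsection{Complex cobordism}
\begin{exam}\label{ex:MU}
Write $MU_*=\Z[a_1,a_2,\dots]$ with $|a_i|=2i$. At $p=2$ we have $v_1\equiv a_1$. Theorem~\ref{thm:criterion} applies with $R=S=MU$ and $x_i=a_{i+1}$, so $MU\Mod$ is not triangulated algebraic. It has trivial action, since $MU$ is commutative and $\pi_{>0}(\s)$ maps to zero in the torsion-free ring $MU_*$.

At any prime, $BP$ admits the structure of an $MU_{(p)}$-algebra for which the unit is surjective on homotopy groups~\cite[Corollary 3.2]{Angeltveit}. Take $S=BP$, take $R=MU_{(p)}$ or $R=BP$, and let $x_i$ map to $v_{i+1}$. It follows that neither $MU_{(p)}\Mod$ nor $BP\Mod$ is triangulated algebraic.
\end{exam}

\subsection{Truncated Brown--Peterson and Johnson--Wilson spectra}
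\begin{exam}\label{ex:BPn}
Let $R=S$ be $BP\langle n\rangle$ with $n\geq2p+10$, or $E(n)$ with $n\geq2p+11$. We allow any associative multiplication inducing the usual ring structure on homotopy groups. The sequence $p,v_1^2,v_2,\dots,v_{2p+10}$ is regular, and $v_1$ is non-zero in the quotient. By Theorem~\ref{thm:criterion}, $R\Mod$ is not triangulated algebraic. Together with~\cite{PP}, this leaves at most fourteen heights undecided in each family at each prime.
\end{exam}

\subsection{Cellular $ku$-modules}
\begin{rem}\label{rem:ku}
It is stated in~\cite[Example 5.15]{IRW} that the $H\Z$-cellularization of $ku\Mod$ has a $\mathsf D(\Z)$-action. This category contains $M=ku/\beta^2=\tau_{\leq2}ku$, where $\beta$ is the Bott element. The restriction map $\mathrm{Hom}_{ku}(M,M)\to M$ has fibre $\Sigma^{-5}M$, so it is an equivalence on connective covers.

The first $k$-invariant of $ku$ is non-zero. Hence $\mathrm{Hom}_{ku}(M,M)$ is not a generalized Eilenberg--Mac~Lane spectrum. By~\cite[Proposition 4.3]{IRW}, there is no $\mathsf D(\Z)$-action.
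\end{rem}

\subsection{The Hopf elements}
The action on $E(1)$-local modules at an odd prime is controlled by the single class $\alpha_1$ according to~\cite[Theorem 4.18]{IRW}. The next result shows that there is no such test for general ring spectra. We use that the class $g_2\in\Ext^{4,48}$, detected by $h_{2,2}^4$ in the May spectral sequence, survives the Adams spectral sequence to an element $\bar\kappa_2\in\pi_{44}(\s)$; see~\cite{Isaksen}.

\begin{prop}\label{prop:hopf}
There is a $2$-local ring spectrum $R$ such that $\eta$, $\nu$ and $\sigma$ act as zero on every compact $R$-module, but $\bar\kappa_2\neq0$ in $\pi_{44}R$.
\end{prop}
\begin{proof}
Extend the generators of $\pi_1BO$ and $\pi_8BO$ to loop maps $\Omega S^2\to BO$ and $\Omega S^9\to BO$. Let $E$ be the smash product of their Thom ring spectra~\cite{Mahowald}. Then $2$ and $\sigma$ vanish in $E_*$. We have $H_*(E;\F_2)=\F_2[\xi_1]\otimes\F_2[x]$, where $x$ has degree $8$ and coaction $1\otimes x+\xi_1^8\otimes1$.

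Let $A_*$ be the dual Steenrod algebra. By change of rings, the Adams spectral sequence of $E$ has the commutative $E_2$-term
\[E_2=\Ext_{A_*/(\xi_1)}(\F_2,\F_2)[x].\]
The May $E_1$-term for the coefficient ring is polynomial on the $h_{i,j}$ with $i\geq2$~\cite[\S3.2]{Ravenel}. Through stem $45$, the generators lie in stems
\[2,5,11,23\ \ (i=2),\qquad6,13,27\ \ (i=3),\qquad14,29\ \ (i=4),\qquad30\ \ (i=5).\]
We have $d_1h_{4,j}=h_{2,j}h_{2,j+2}$. The list shows that $\pi_1E=\pi_3E=0$, so $\eta$ and $\nu$ vanish in $E_*$.

The image of $g_2$ in the coefficient ring is non-zero. To see this, map further to the quotient Hopf algebra $\F_2[\xi_2,\xi_4]/(\xi_2^8,\xi_4^2)$. Its May generators have internal degrees $3$, $6$, $12$ and $15$. So there is nothing in bidegree $(3,48)$ which could hit $h_{2,2}^4$.

Next we examine the possible sources in stem $45$ of an Adams differential hitting $g_2$.
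\begin{itemize}
\item In filtration $0$ there are none.
\item In filtration $1$, the only May generator in stem $45$, $37$, $29$ or $21$ is $h_{4,1}$, which is not a cycle. So every source is divisible by $x^4$.
\item In filtration $2$, the only May monomial in stem $45$ or $37$ is $h_{2,3}h_{4,0}$, which is not a cycle. So every source is divisible by $x^2$.
\end{itemize}
The Leibniz rule gives $d_2(x^2)=0$ and $d_3(x^4)=0$. Also, if $x^4w$ is a $d_2$-cycle then so is $w$. Hence every boundary in bidegree $(4,48)$ lies in $x^2E_2$. The image of $g_2$ does not, so $\bar\kappa_2\neq0$ in $E_*$.

Put $R=\operatorname{colim}_nE^{\wedge n}$, with transition maps given by the unit. Multiplication splits $E\to E^{\wedge n}$ as a map of spectra, so $\bar\kappa_2\neq0$ in $R_*$.

A compact $R$-module is a retract of one induced from an $E^{\wedge n}$-module $M$, for some $n$. That module is also induced from the $E^{\wedge(n+1)}$-module $M\wedge E$. For $\alpha\in\{\eta,\nu,\sigma\}$ the map $E\wedge\alpha$ is null as an $E$-module map. So $M\wedge E\wedge\alpha$ is null as an $E^{\wedge(n+1)}$-module map, and the claim follows.
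\end{proof}

\begin{rem}
Conjecture 4.13 of~\cite{IRW} predicts that the action is trivial once the Hopf elements act trivially. Proposition~\ref{prop:hopf} disproves this when the hypothesis is tested on a compact generator, as in~\cite[Definition 4.12]{IRW}, or even on all compact objects. We make no claim about the version in which the hypothesis is imposed on all objects.
\end{rem}

\subsection{Summary}
\begin{thm}\label{thm:seven}
The combinations of the four properties which occur for monogenic stable model categories are exactly the seven in Table~\ref{table}.
\end{thm}
\begin{proof}
The implications of~\cite{IRW} recalled in the introduction exclude all other combinations. The first row is clear, and the next two are Theorem~\ref{thm:glued}. The rows for $K(n)$ and $L_1\Sp$ are~\cite[Examples 5.10 and 5.5]{IRW}.

The row for $MU$ is Example~\ref{ex:MU}, together with the absence of a $\mathsf D(\Z)$-action shown in~\cite[Example 5.12]{IRW}. Finally, $\Sp$ has non-trivial action and is not triangulated algebraic~\cite{Schwede}.
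\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
Category & Algebraic & $\mathsf D(\Z)$-action & Trivial action & Triang.\ algebraic\\ \hline
$H\Z\Mod$ & yes & yes & yes & yes\\
$\G_p$, $p\geq11$ & no & yes & yes & yes\\
$\G_2^I$ & no & yes & yes & no\\
$K(n)\Mod$, $0<n<\infty$ & no & no & yes & yes\\
$MU\Mod$ & no & no & yes & no\\
$L_1\Sp$, $p\geq5$ & no & no & no & yes\\
$\Sp$ & no & no & no & no
\end{tabular}
\medskip
\caption{The seven possible combinations.}\label{table}
\end{table}

\begin{thebibliography}{99}
\bibitem{Angeltveit} V. Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008).
\bibitem{BKS} D. Benson, H. Krause and S. Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{Carlsson} G. Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. 64 (1981).
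\bibitem{DS} D. Dugger and B. Shipley, \emph{Topological equivalences for differential graded algebras}, Adv. Math. 212 (2007).
\bibitem{FLS} V. Franjou, J. Lannes and L. Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. 115 (1994).
\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.
\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).
\bibitem{Isaksen} D. C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc. 262 (2019).
\bibitem{IRW} J. Ishak, C. Roitzheim and J. Williamson, \emph{Levels of algebraicity in stable homotopy theories}, arXiv preprint, first posted October 2021.
\bibitem{Keller} B. Keller, \emph{On differential graded categories}, Proceedings of the ICM, Vol. II, 2006.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Rot} J. Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint, 2015.
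\bibitem{Mahowald} M. Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. 46 (1979).
\bibitem{PP} I. Patchkoria and P. Pstr\k{a}gowski, \emph{Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669.
\bibitem{Pst} P. Pstr\k{a}gowski, \emph{Chromatic homotopy is algebraic when $p>n^2+n+1$}, arXiv:1810.12250.
\bibitem{PV} P. Pstr\k{a}gowski and P. VanKoughnett, \emph{Abstract Goerss--Hopkins theory}, Adv. Math. 395 (2022).
\bibitem{Ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.
\bibitem{RV} A. Rizzardo and M. Van den Bergh, \emph{A $k$-linear triangulated category without an enhancement}, Ann. of Math. 191 (2020).
\bibitem{Sagave} S. Sagave, \emph{Universal Toda brackets of ring spectra}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{Schwede} S. Schwede, \emph{Topological triangulated categories}, arXiv:1201.0899.
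\end{thebibliography}
\end{document}
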